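\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DontPrintSemicolon

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\parent}{\mathtt{parent}}
\newcommand{\children}{\mathtt{children}}
\newcommand{\size}{\mathtt{size}}
\newcommand{\last}{\mathtt{last}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Merge}{\textnormal{\textsc{Merge}}}
\newcommand{\Shift}{\textnormal{\textsc{Shift}}}
\newcommand{\Apply}{\textnormal{\textsc{Apply}}}
\newcommand{\Push}{\textnormal{\textsc{Push}}}
\newcommand{\Group}{\textnormal{\textsc{Group}}}
\newcommand{\Insert}{\textnormal{\textsc{Insert}}}
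\newcommand{\FindPadding}{\textnormal{\textsc{FindPadding}}}

\begin{document}

\title{Sandpile Prediction on Trees by Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \textit{sandpile prediction} problem asks whether an \textit{Abelian
sandpile} terminates and, if it does, where its chips end up. Chang, Chen,
Munro, Peng, Shi and Zheng solved it on $n$-vertex trees in $O(n\log n)$ time
and $O(n)$ memory. Their algorithm builds splay trees from the leaves to the
root and then dismantles them, and its analysis uses the dynamic finger theorem.

We give a short, self-contained proof of their theorem. We show that the firing
numbers are the shortest-path distances from a suitable set of vertices, under
explicit arc lengths. One pass of merging sorted lists finds this set, and two
sweeps of the tree find the distances. Nothing has to be undone, so
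insertion-only 2--3 trees suffice. On paths a stack replaces the search trees,
which also recovers their $O(n)$ bound.
\end{abstract}

\tableofcontents

\section{Introduction}

Bak, Tang and Wiesenfeld \cite{BTW87} introduced sandpiles as an example of
\textit{self-organized criticality}, in which a simple local rule produces
avalanches of every size. The version on graphs is called the \textit{Abelian
sandpile} model \cite{Dha90} or the chip-firing game \cite{BLS91}. Each vertex
holds a pile of chips. A vertex with at least as many chips as neighbors may
\textit{fire}, passing one chip to every neighbor. The outcome does not depend
on the order of the firings \cite{BLS91}, so one can hope to compute it without
playing the game.

\begin{problem}[Sandpile Prediction]
The input is a graph $G$ and a chip configuration $\sigma$. Decide whether the
firings eventually stop, and if so, output the configuration in which they stop.
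\end{problem}

\subsection{Results}

We give a new proof of the main theorem of Chang, Chen, Munro, Peng, Shi and
Zheng \cite{CCMPSZ23}.

\begin{theorem}[Sandpile Prediction on Trees]\label{thm:main}
For every tree on $n$ vertices and every initial configuration, sandpile
prediction can be solved deterministically in $O(n\log n)$ time and $O(n)$
memory.
\end{theorem}

The proof in \cite{CCMPSZ23} describes how each subtree responds to any number
of chips arriving from its parent. A bottom-up phase encodes these responses in
splay trees and computes partial firing numbers. The true firing number of a
vertex depends on that of its parent, so a top-down phase must consult every
response again. To do this in linear memory, it reverts each update and splits
each merge, using timestamps to tell the merged entries apart. The running time
rests on the dynamic finger theorem \cite{CMSS00,Col00}.

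Our proof replaces this with a formula. We add one virtual chip to each vertex
of a set $P$, bringing the total to $n-1$. Each direction of each edge gets a
length, namely the number of chips minus the number of edges on its far side.
If no path from $P$ to its complement has negative length, then
\begin{center}
\textit{the number of times a vertex fires is its distance from $P$}
\end{center}
(Lemma~\ref{lem:distance}). A four-line procedure finds such a set
(Lemma~\ref{lem:select}). It builds a sorted list for each subtree, but $P$ is
read from the last list alone.

The argument therefore needs no local stabilization, response functions or
partial firing numbers. The data structure needs no deletion, splitting,
reverting or rotation, and it is analyzed by counting nodes
(Section~\ref{sec:ds}). Every fact we use is proved below.

The linear bound of \cite{CCMPSZ23} for paths also follows
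(Section~\ref{sec:path}).

\begin{theorem}[Sandpile Prediction on Paths]\label{thm:path}
On a path with $n$ vertices, sandpile prediction can be solved
deterministically in $O(n)$ time and memory.
\end{theorem}

\subsection{Related Work}

\paragraph{Prediction Algorithms}
Moore and Nilsson \cite{MN99} obtained $O(n\log n)$ time on paths, and
Ramachandran and Schild \cite{RS17} obtained $O(n\log^5 n)$ time on trees. The
closest work is \cite{CCMPSZ23}, which contains the only earlier proof of
Theorem~\ref{thm:main} known to us. We take two ideas from it. One is to
compute the firing numbers first. The other is to merge sorted lists up the
tree while lazily adding a linear function of the rank to their keys. Our lists
are close relatives of its ``key pairs''. To our knowledge, the distance
formula is new, as is the observation that the labels of the last list
determine all firing numbers.

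\paragraph{Least Action and Orientations}
Lemma~\ref{lem:action} is the least action principle; see Fey, Levine and Peres
\cite{FLP10}. Comparing a configuration with an orientation of the edges goes
back at least to \cite{BLS91} and is developed in \cite{ABKS14,Bac17}. The
slacks in the proof of Lemma~\ref{lem:distance} encode such an orientation.
Recovering potentials as shortest-path distances is a standard step in
minimum-cost flow \cite{AMO93}, and it suggested our formula.

\paragraph{Merging Sorted Lists}
The recursion ``add an arithmetic progression to each child's list, then
merge'' also appears in Amini's work on tree factorials \cite{Ami16}, which
extends Bhargava's $p$-orderings. Brown and Tarjan \cite{BT79} showed how to
merge balanced trees of sizes $a\le b$ in $O(a\log\frac{a+b}{a})$ time.
Section~\ref{sec:ds} is a variant of this classical technique, written out so
that its compatibility with lazy updates can be checked.

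\section{Preliminaries}

Throughout, $G$ is a tree with vertex set $V$ and $n=|V|$. We write $v\sim u$
for adjacency and $\sigma(A)=\sum_{v\in A}\sigma_v$ for the number of chips in
$A\subseteq V$. The bracket $[\,\cdot\,]$ is $1$ if its condition holds and $0$
otherwise. We root $G$ at any vertex $r$, and $T_u$ denotes the set of
descendants of $u$, including $u$. As in \cite{CCMPSZ23}, the machine is a word
RAM with words of $\Theta(\log n)$ bits.

A configuration is \textit{terminal} if each vertex $u$ has fewer than
$\deg(u)$ chips. It then has at most $\sum_u(\deg(u)-1)=n-2$ chips in total.
Firing conserves chips, so an instance with $\sigma(V)\ge n-1$ never
terminates. In the remaining case we put
\[
k=n-1-\sigma(V)\ge 1 .
\]

For $f\colon V\to\mathbb Z$, firing each $v$ exactly $f(v)$ times leaves
\[
\sigma^f_u=\sigma_u+\sum_{v\sim u}\bigl(f(v)-f(u)\bigr)
\]
chips on $u$. We call $f$ \textit{feasible} if $f\ge0$ and
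$\sigma^f_u<\deg(u)$ for all $u$.

\begin{lemma}[Least action]\label{lem:action}
If a feasible vector exists, then every sequence of firings is finite. The
vector $\bc$ that counts the firings of a maximal sequence is feasible, and
$\bc\le f$ for every feasible $f$.
\end{lemma}

\begin{proof}
Let $f$ be feasible. Suppose that each $v$ has fired at most $f(v)$ times so
far, and that $u$ has fired exactly $f(u)$ times. Then $u$ holds at most
$\sigma^f_u<\deg(u)$ chips and cannot fire. Hence no vertex $v$ ever fires more
than $f(v)$ times. A maximal sequence ends in a terminal configuration, so its
vector is feasible.
\end{proof}

Thus the \textit{firing numbers} $\bc$ do not depend on the order, and the
terminal configuration is $\sigma^{\bc}$. We use the following observation
twice.

\begin{lemma}[Following pointers]\label{lem:pointer}
Let $A\subseteq V$. Suppose that every vertex outside $A$ points to one of its
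neighbors, and that no two vertices point to each other. Then, from any vertex,
the pointers lead to $A$ along a path, possibly with no edges.
\end{lemma}

\begin{proof}
The walk never immediately reverses an edge, so in a tree it never repeats a
vertex. It must stop, and it can stop only in $A$.
\end{proof}

\section{Sandpile Prediction on Trees}\label{sec:tree}

We compute $\bc$ in two steps. Section~\ref{sec:distance} expresses it in terms
of a set of $k$ vertices, and Section~\ref{sec:select} finds that set.

\subsection{Firing Numbers by Shortest Paths}\label{sec:distance}

\begin{definition}[Padding and arc lengths]
A \textit{padding} is a set $P\subseteq V$ of size $k$. For adjacent $u$ and
$v$, let $V_{uv}$ be the vertex set of the component of $G-uv$ that contains
$v$. The arc $(u,v)$ has \textit{length}
\begin{equation}\label{eq:length}
\ell(u,v)=\sigma(V_{uv})+|P\cap V_{uv}|-|V_{uv}|+1 .
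\end{equation}
Let $d(u,v)$ be the length of the simple path from $u$ to $v$, with $d(u,u)=0$.
The padding is \textit{good} if $d(p,q)\ge0$ for all $p\in P$ and $q\notin P$.
\end{definition}

The sets $V_{uv}$ and $V_{vu}$ partition $V$, and the sets $V_{uv}$ with
$v\sim u$ partition $V\setminus\{u\}$. Since $\sigma(V)+|P|=n-1$, summing
\eqref{eq:length} over these partitions gives
\begin{equation}\label{eq:basic}
\ell(u,v)+\ell(v,u)=1,
\qquad
\sum_{v\sim u}\ell(u,v)=\deg(u)-\sigma_u-[u\in P].
\end{equation}
Lengths may be negative, but crossing an edge and returning costs $1$. So the
simple path is the shortest walk between its ends, and $d$ satisfies the
triangle inequality.

\begin{lemma}[Distance formula]\label{lem:distance}
If $P$ is a good padding, then the instance terminates, and
\[
\bc(v)=\min_{p\in P}d(p,v)\qquad\text{for all }v\in V.
\]
\end{lemma}

\begin{proof}
Call the right-hand side $g(v)$. By Lemma~\ref{lem:action}, it suffices to show
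that $g$ is the least feasible vector. For $f\colon V\to\mathbb Z$, define the
\textit{slack} $s_f(u,v)=f(u)+\ell(u,v)-f(v)$. Then \eqref{eq:basic} gives
\begin{equation}\label{eq:slack}
s_f(u,v)+s_f(v,u)=1,
\qquad
\sigma^f_u=\deg(u)-[u\in P]-\sum_{v\sim u}s_f(u,v).
\end{equation}

\textit{The vector $g$ is non-negative.} Outside $P$ this holds because $P$ is
good. By \eqref{eq:basic}, the integer lengths of the arcs leaving a vertex
$u\in P$ sum to less than $\deg(u)$. So $u$ can point to a neighbor $v$ with
$\ell(u,v)\le0$. Then $\ell(v,u)\ge1$, so $v$ does not point back.
Lemma~\ref{lem:pointer} leads from $u$ to some $q\notin P$ with $d(u,q)\le0$,
and $0\le g(q)\le g(u)+d(u,q)\le g(u)$.

\textit{The vector $g$ is feasible.} The triangle inequality gives $s_g\ge0$ on
every arc. By \eqref{eq:slack}, $\sigma^g_u<\deg(u)$ for $u\in P$. For
$u\notin P$, let $(v,u)$ be the last arc of a shortest path from $P$ to $u$.
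Then $s_g(v,u)=0$, so $s_g(u,v)=1$, and again $\sigma^g_u<\deg(u)$.

\textit{Every feasible $f$ satisfies $f\ge g$.} By \eqref{eq:slack}, each
$u\notin P$ can point to a neighbor $v$ with $s_f(u,v)\ge1$. Then
$s_f(v,u)\le0$. This means that $v$ does not point back, and that
$f(u)\ge f(v)+\ell(v,u)$. Lemma~\ref{lem:pointer} leads from any vertex $u$ to
some $p\in P$. Adding the inequalities along the way gives
$f(u)\ge f(p)+d(p,u)\ge g(u)$.
\end{proof}

\subsection{Padding Selection by List Merging}\label{sec:select}

An \textit{entry} is a pair consisting of an integer \textit{key} and a vertex
\textit{label}. A \textit{list} is a sequence of entries with non-decreasing
keys. We use two operations, each of which consumes its input.
\begin{itemize}
\item $\Merge(A,B)$ interleaves $A$ and $B$ into one list, preserving the order
within each. Ties between $A$ and $B$ may be broken arbitrarily.
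\item $\Shift(A,\alpha)$ adds $\alpha+i$ to the $i$-th key of $A$, for
$i=1,\dots,|A|$. The keys remain sorted.
\end{itemize}

\begin{lemma}\label{lem:select}
Algorithm~\ref{alg:select} returns a good padding.
\end{lemma}

\begin{algorithm}[H]
\For{$u\in V$ in postorder}{
  $M_u\leftarrow$ the list with the single entry $(0,u)$\;
  \lFor{$v\in\children(u)$}{$M_u\leftarrow
     \Merge\bigl(M_u,\ \Shift(M_v,\ \sigma(T_v)-|T_v|)\bigr)$}
}
\Return the labels of the first $k$ entries of $M_r$\;
\caption{$\FindPadding(G,\sigma)$}\label{alg:select}
\end{algorithm}

\begin{proof}
Below, $M_u$ is the list as it stands at the end of the iteration for $u$. It
has one entry for each vertex of $T_u$. Let $P$ be the output, and
\textit{mark} the entries whose labels are in $P$. Neither operation reorders
entries, so the marked entries form a prefix of every $M_u$. We prove two
claims by induction from the leaves.
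\begin{enumerate}
\item[(a)] For each $p\in T_u\cap P$, some marked key of $M_u$ is at least
$-d(p,u)$.
\item[(b)] For each $q\in T_u\setminus P$, some unmarked key of $M_u$ is at
most $d(u,q)$.
\end{enumerate}
For $p=u$ or $q=u$, take the entry $(0,u)$. Otherwise the vertex lies in $T_v$
for a child $v$ of $u$. Put $j=|P\cap T_v|$. Since $V_{uv}=T_v$, equations
\eqref{eq:length} and \eqref{eq:basic} give
\[
\sigma(T_v)-|T_v|+j=-\ell(v,u),
\qquad
\sigma(T_v)-|T_v|+(j+1)=\ell(u,v).
\]
These are the amounts that the shift of $M_v$ adds in positions $j$ and $j+1$.

For (a), position $j$ holds the largest marked key of $M_v$. By induction this
key is at least $-d(p,v)$, so it enters $M_u$ with value at least
$-d(p,v)-\ell(v,u)=-d(p,u)$. For (b), position $j+1$ holds the smallest
unmarked key of $M_v$. This key is at most $d(v,q)$, so it enters $M_u$ with
value at most $\ell(u,v)+d(v,q)=d(u,q)$.

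Finally, take $p\in P$ and $q\notin P$, and let $u$ be their lowest common
ancestor. No marked key of $M_u$ exceeds an unmarked one, so (a) and (b) give
$-d(p,u)\le d(u,q)$. Hence $d(p,q)=d(p,u)+d(u,q)\ge0$.
\end{proof}

\subsection{Overall Analysis}

Algorithm~\ref{alg:main} combines the two steps.

\begin{algorithm}[H]
\lIf{$\sigma(V)\ge n-1$}{\Return ``does not terminate''}
$P\leftarrow\FindPadding(G,\sigma)$\;
compute all arc lengths from \eqref{eq:length} and \eqref{eq:basic}, using
subtree sums\;
set $g\leftarrow0$ on $P$ and $g\leftarrow\infty$ elsewhere\;
\lFor{$v\ne r$ in postorder, with $u=\parent(v)$}{$g(u)\leftarrow
  \min\{g(u),\ g(v)+\ell(v,u)\}$}
\lFor{$v\ne r$ in preorder, with $u=\parent(v)$}{$g(v)\leftarrow
  \min\{g(v),\ g(u)+\ell(u,v)\}$}
\Return $\sigma^g$\;
\caption{\textsc{Solve}$(G,\sigma)$}\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:solve}
Algorithm~\ref{alg:main} is correct. Apart from its list operations, it uses
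$O(n)$ time and memory.
\end{lemma}

\begin{proof}
Every finite value $g(v)$ is the length of a walk from $P$ to $v$. A shortest
path from $P$ to $v$ first climbs and then descends, so the two sweeps relax
its arcs in order. They therefore end with $g(v)=\min_{p\in P}d(p,v)$, which
equals $\bc(v)$ by Lemmas~\ref{lem:distance} and~\ref{lem:select}.

The work outside the lists is a constant number of traversals of $G$. The sum
in the first line can be abandoned once it reaches $n-1$. After that line, all
lengths are $O(n)$ and all distances are $O(n^2)$ in absolute value, so each
fits in $O(1)$ words.
\end{proof}

\paragraph{Example}
Take the tree with edges $12,13,24,25,36$, rooted at $1$, with three chips on
vertex $3$ and none elsewhere. Then $k=2$. The shifted lists of vertices $2$
and $3$ have keys $(-2,-1,0)$ and $(2,3)$, and one way of breaking ties gives
$P=\{2,4\}$. We find $\ell(2,1)=1$, $\ell(1,3)=2$ and
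$\ell(3,6)=\ell(2,5)=0$. So $\bc=(1,0,3,0,0,3)$, and the chips end on
vertices $1$, $2$ and $3$.

\section{Data Structure for Sandpiles on Trees}\label{sec:ds}

It remains to implement the lists. Nothing in this section refers to chips.

\begin{theorem}[Data Structure Theorem]\label{thm:ds}
Start with $n$ one-entry lists whose keys are $0$. Any sequence of $n-1$ merges
and at most $n$ shifts with $|\alpha|\le n$ can be carried out, and the final
list read, in $O(n\log n)$ time and $O(n)$ memory.
\end{theorem}

We store a list, from left to right, in the leaves of a \textit{2--3 tree}.
Leaves have height $0$, and a node of height $h>0$ has two or three children,
all of height $h-1$. A tree with $m$ leaves thus has at most $m/2^h$ nodes of
height $h$, and fewer than $2m$ nodes in all.

\subsection{Shifting by Lazy Propagation}

An inner node $z$ carries a \textit{tag} $(\alpha_z,\beta_z)$. It records that
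$\alpha_z+\beta_z i$ is still owed to the $i$-th leaf below $z$. Every node $z$
stores its number of leaves $\size(z)$ and a value $\last(z)$. The invariant is
that the key of the last leaf of $z$ equals $\last(z)$ plus what the proper
ancestors of $z$ owe to that leaf. We use two constant-time routines.
\begin{itemize}
\item $\Apply(z,\alpha,\beta)$ adds $\alpha+\beta\cdot\size(z)$ to $\last(z)$.
If $z$ is an inner node, it also adds $(\alpha,\beta)$ to the tag of $z$.
\item $\Push(z)$ calls $\Apply(y,\ \alpha_z+\beta_z j_y,\ \beta_z)$ on each
child $y$, where $j_y$ is the total size of the siblings to the left of $y$. It
then resets the tag of $z$ to zero.
\end{itemize}
A push moves each debt down one level, so it preserves the keys and the
invariant. To perform $\Shift(A,\alpha)$, we call $\Apply(z,\alpha,1)$ on the
root $z$ of $A$. To read a list in linear time, we push all tags from the top
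down.

\subsection{Merging by Batch Insertion}

Let $X$ be a sequence of at least two trees of equal height. The routine
$\Group(X)$ cuts $X$ into consecutive groups of two or three and gives each
group a new parent. The parent has tag zero, and its $\size$ and $\last$ are
computed from its children. The routine returns the sequence of parents.

To merge $A$ and $B$ with $|A|\le|B|$, we read $A$ into a queue $Q$ and discard
its tree. We then call $\Insert(z,\infty)$ on the root $z$ of $B$, and apply
$\Group$ to the result until one tree remains.

\begin{algorithm}[H]
\lIf{$Q$ is empty or its first key exceeds $t$}{\Return $(z)$}
\If{$z$ is a leaf}{
  remove all entries with key at most $t$ from the front of $Q$\;
  \Return these entries as new leaves, with $z$ placed in its sorted position
  among them\;
}
$\Push(z)$, and let $y_1,\dots,y_s$ be the children of $z$\;
$X\leftarrow$ the empty sequence\;
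\lFor{$i=1,\dots,s-1$}{append $\Insert(y_i,\last(y_i))$ to $X$}
append $\Insert(y_s,t)$ to $X$\;
discard the node $z$ and \Return $\Group(X)$\;
\caption{$\Insert(z,t)$}\label{alg:insert}
\end{algorithm}

\begin{lemma}\label{lem:insert}
Suppose that all tags above $z$ are zero and that $t\ge\last(z)$. Then
$\Insert(z,t)$ removes from $Q$ exactly the entries with key at most $t$. It
returns a non-empty sequence of 2--3 trees of the same height as $z$, whose
leaves form a merge of those entries with the leaves of $z$.
\end{lemma}

\begin{proof}
We use induction on the height. The first two cases of the algorithm are
immediate. In the third, the hypothesis holds for each recursive call after the
push. For $i<s$, the keys returned by the $i$-th call are at most its threshold
$\last(y_i)$. The keys below later children, and those left in $Q$, are at
least that threshold. So the leaves of $X$ are sorted, and they keep the order
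of both inputs. Finally $|X|\ge s\ge2$, so $\Group$ applies and restores the
height of $z$.
\end{proof}

\subsection{Overall Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
Merging is correct by Lemma~\ref{lem:insert}. Consider a merge whose shorter
input has length $a$ and whose output has length $m\ge2a$. Call an invocation
of $\Insert$ \textit{active} if it gets past the first line. Active calls at
the same height remove disjoint non-empty sets of entries from $Q$. So the
number of active calls is at most
\[
\sum_{h\ge0}\min\Bigl\{a,\frac{m}{2^h}\Bigr\}
\le a\Bigl(\log_2\frac ma+3\Bigr)\le 4a\log_2\frac ma .
\]
Each active call makes at most three further calls and discards at most one
node. Fewer than $2a$ nodes are discarded with the shorter input. Building and
grouping a sequence $X$ takes $O(|X|)$ time and creates at least $|X|/3$ nodes.
Hence the merge discards $O(a\log\frac ma)$ nodes, and it takes
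$O(a\log\frac ma)$ time plus $O(1)$ for each node it creates.

Every node ever created is either discarded or among the fewer than $2n$ nodes
of the final tree. The total time is therefore
$O\bigl(n+\sum a\log_2\frac ma\bigr)$, where the sum is over all merges. Charge
$\log_2\frac ma$ to each entry of the shorter input. The list containing that
entry grows from length $a$ to length $m$, and lists never shrink. So the
charges to one entry total at most $\log_2 n$, and the time is $O(n\log n)$.

At any moment, the stored trees and $Q$ hold disjoint sets of entries, and the
recursion has depth $O(\log n)$. Reusing discarded nodes thus keeps the memory
at $O(n)$. Each shift contributes $O(n)$ in absolute value to any stored key or
tag, so each of these numbers fits in $O(1)$ words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:select} starts from $n$ one-entry lists and performs $n-1$
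merges and $n-1$ shifts. Each shift has $\bigl|\sigma(T_v)-|T_v|\bigr|\le n$.
Now combine Lemma~\ref{lem:solve} with Theorem~\ref{thm:ds}.
\end{proof}

\section{Sandpile Prediction on Paths}\label{sec:path}

On a path, it is enough to store the entries with non-positive keys, and these
behave like a stack.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
By Lemma~\ref{lem:solve}, we only need to run Algorithm~\ref{alg:select} in
linear time. Number the vertices $1,\dots,n$ along the path, take $r=n$, and
put $D_t=t-\sigma(T_t)$. Then $D_1\le1$, $D_{t+1}\le D_t+1$ and $k=D_n-1$. The
list $M_{t+1}$ arises from $M_t$ by adding $i-D_t$ to the $i$-th key and
inserting a new key $0$. We insert it after all other non-positive keys.

We claim that $M_t$ has at least $D_t$ non-positive keys. This holds for $t=1$.
If it holds for $t$, then the keys in positions $i\le D_t$ are non-positive and
the shift does not increase them. Together with the new zero, this gives at
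least $D_t+1\ge D_{t+1}$ non-positive keys in $M_{t+1}$.

A positive key of $M_t$ therefore has position $i>D_t$, and it stays positive.
Since $k<D_n$, its entry is never selected. So we keep only the non-positive
prefix, on a stack. At step $t$ we push the vertex $t$. If $t<n$, we then pop
entries for as long as the shifted key of the top entry is positive. An entry
pushed at step $s$ into position $i$ keeps that position until it is popped.
After the shift of step $t$, its key is $\sum_{j=s}^{t}(i-D_j)$, which prefix
sums of $D$ give in $O(1)$ time. Each vertex is pushed once and popped at most
once. At the end, $P$ consists of the bottom $k$ entries of the stack.
\end{proof}

\end{document}
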